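\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\x{\mathbf{x}}
\newcommand\y{\mathbf{y}}
\newcommand\z{\mathbf{z}}
\newcommand\h{\mathbf{h}}
\newcommand\bj{\mathbf{j}}
\newcommand\bk{\mathbf{k}}
\newcommand\bl{\mathbf{l}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bxi{\boldsymbol{\xi}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\M{\mathfrak{M}}
\newcommand\m{\mathfrak{m}}
\newcommand\sS{\mathfrak{S}}
\newcommand\sI{\mathfrak{I}}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}
\numberwithin{equation}{section}

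\begin{document}

\title[Cubic hypersurfaces that split off a form]
{Cubic hypersurfaces that split off a form:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browning proved that a rational cubic form in at least $13$ variables has a
non-trivial rational zero if it is a sum of two forms in disjoint sets of
variables. We give a short proof, in which a single mean square estimate deals
with every way of dividing the variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C\in\ZZ[x_1,\ldots,x_n]$ be a cubic form and let $X\subset\PP^{n-1}$ be
the hypersurface $C=0$. We are interested in how simply one can prove that $X$
has a rational point. There is no local obstruction once $n\geq 10$, by a
theorem of Lewis \cite{lewis}. Davenport \cite{dav16} used the circle method to
show that $X(\QQ)\neq\emptyset$ for $n\geq 16$. Heath-Brown reached $n\geq 10$
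for non-singular $X$ in \cite{hb10}, and $n\geq 14$ for arbitrary $X$ in
\cite{hb14}.

Following Browning \cite{browning}, we say that $C$ ``splits off a form'' if
\begin{equation}\label{eq:split}
C(x_1,\ldots,x_n)=C_1(x_1,\ldots,x_{n_1})+C_2(x_{n_1+1},\ldots,x_n)
\end{equation}
for non-zero integral cubic forms $C_1,C_2$ in $n_1,n_2\geq 1$ variables, where
$n_1+n_2=n$. Our purpose is to give a new proof of the main result of
\cite{browning}.

\begin{theorem}[Browning]\label{main}
If $n\geq 13$ and $C$ splits off a form, then $X(\QQ)\neq\emptyset$.
\end{theorem}

The original proof quotes \cite{hb14} for $n\geq 14$ and then treats the six
cases $(n_1,n_2)=(1,12),\ldots,(6,7)$ separately. Among its ingredients are an
analysis of singular cubic curves, surfaces and threefolds, a Hasse principle
of Colliot-Th\'el\`ene and Salberger \cite{cts}, Wooley's version \cite{wooley}
of Hua's lemma, and estimates that rest on Deligne's work. Xue and Dai
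\cite{xd} developed the same approach to handle, among other cases, sums of
three forms with $n\geq 11$. Very recently Bonolis, Browning, Glas and Wang
\cite{bbgw} have shown that $n\geq 10$ suffices for every cubic form. This
contains Theorem~\ref{main}, but lies much deeper: it combines Kloosterman's
form of the circle method with a geometric sieve and the stratification theory
of exponential sums over finite fields.

Of all these results we will use only Lewis's theorem on $p$-adic zeros. The
rest is proved here from textbook facts, with no division into cases. The
argument is organised around the sets
\begin{equation}\label{eq:arcs}
\M(H):=\{\alpha\in\RR/\ZZ:\ \|q\alpha\|\leq H^2P^{-2}
\text{ for some integer }1\leq q\leq H^3\},
\end{equation}
where $P$ is the size of the variables. We may suppose that neither $C_i$ has a
non-trivial rational zero. If $S_i(\alpha)$ is a suitably weighted exponential
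sum attached to $C_i$, we will show that
\begin{equation}\label{eq:key}
\int_{|\alpha-\beta|\leq H^{-1}P^{-2}}|S_i(\alpha)|^2\dd\alpha
\ll P^{2n_i-3}H^{-n_i}\qquad\text{for }\beta\notin\M(H).
\end{equation}
Since $O(H^6)$ such intervals cover $\M(2H)\setminus\M(H)$, Cauchy's inequality
bounds the integral of $|S_1S_2|$ over this set by $O(P^{n-3}H^{6-n/2})$. The
bound depends only on $n_1+n_2$, and it can be summed over dyadic $H$ as soon
as $n\geq 13$. This is the entire treatment of the minor arcs.

The idea behind \eqref{eq:key} is Heath-Brown's averaged van der Corput method
\cite{hb14}. It is also central to \cite{browning}, where it is applied to both
summands in the case $(6,7)$ and to the larger summand in the other cases. Our
contribution is the choice of the arcs \eqref{eq:arcs} and the local form
\eqref{eq:key} of the estimate, which holds for all $n_i\geq 1$ and so lets us
use the same $H$ for both summands. It also loses no factor $P^\varepsilon$.
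As a result we need only boundedly many major arcs, the convergence of the
singular series comes for free, and Weyl's inequality for cubic forms is not
required.

The geometric input is collected in \S\ref{s:geom} and the estimates for
exponential sums are proved in \S\ref{s:sums}. Theorem~\ref{main} is deduced
in \S\ref{s:proof}.

\begin{notat}
We put $e(t):=e^{2\pi it}$. For a real number or vector $\x$, we write $|\x|$
for its Euclidean length and $\|\x\|$ for its distance from the nearest
integer point. The derivative of a form with respect to its first variable is
denoted by $\partial_1$. Throughout, $P\geq 1$ is real and $H$ is a positive
integer. Implied constants may depend on the dimensions and on the fixed forms
and weights. Other dependence is shown by subscripts.
\end{notat}

\section{Geometry of the Hessian}\label{s:geom}

Let $F\in\ZZ[x_1,\ldots,x_m]$ be a cubic form, with $m\geq 1$, and let
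$M(\x)=M_F(\x)$ be its matrix of second derivatives. The trilinear form
$\x\cdot M(\h)\y$ is symmetric in $\x,\y,\h$. We have $\x\cdot M(\x)\x=6F(\x)$
and
\begin{equation}\label{eq:taylor}
F(\x+\h)-F(\x)=\tfrac12\,\x\cdot M(\h)\x+\x\cdot\nabla F(\h)+F(\h).
\end{equation}
Call $F$ ``good'' if
$$
\#\{\h\in\ZZ^m:\ |\h|\leq R,\ \rank M(\h)=r\}\ll R^r
$$
for all $R\geq 1$ and $0\leq r\leq m$. This is the definition in
\cite{browning} without its factor $R^\varepsilon$. If $F$ is good, then
$\det M(\h)$ vanishes for only $O(R^{m-1})$ integer vectors with $|\h|\leq R$.
Hence $\det M$ is not the zero polynomial, and therefore neither is
$\partial_1F$.

Our first lemma is essentially due to Davenport \cite{dav16}. The tangent space
form of his argument can be found in \cite[\S1.4]{myerson} and
\cite[\S3]{bbgw}.

\begin{lemma}\label{lem:good}
If $F$ has no non-trivial rational zero, then $F$ is good.
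\end{lemma}

\begin{proof}
The case $r=m$ is trivial. Fix $r<m$, let $V\subset\CC^m$ be the variety on
which $\rank M\leq r$, and let $\h\in\ZZ^m$ have $\rank M(\h)=r$. We claim that
every irreducible component of $V$ through $\h$ has dimension at most $r$.

To prove this we may choose rational coordinates in which
$M(\h)=\left(\begin{smallmatrix}A&0\\0&0\end{smallmatrix}\right)$, with $A$
invertible of size $r$. For $i,j>r$, consider the minor of $M$ with rows
$1,\ldots,r,i$ and columns $1,\ldots,r,j$. It vanishes on $V$, and its value at
$\h+s\y$ is $s\det(A)M_{ij}(\y)+O(s^2)$ as $s\to0$, where $\det(A)=1$ if $r=0$.
The tangent space to $V$ at $\h$ is therefore contained in
$$
T:=\{\y:\ M_{ij}(\y)=0\text{ for all }i,j>r\},
$$
a linear space defined over $\QQ$. If $\dim T>r$, then $T$ contains a non-zero
rational $\y$ with $y_1=\cdots=y_r=0$. But then
$6F(\y)=\sum_{i,j>r}M_{ij}(\y)y_iy_j=0$, contrary to hypothesis. Thus
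$\dim T\leq r$ and the claim follows.

It remains to count integer points on the finitely many components of $V$ of
dimension $d\leq r$. By Noether normalisation, each admits a linear map to
$\CC^d$ with integer coefficients and fibres of bounded size. So each has
$O(R^d)$ integer points with $|\h|\leq R$.
\end{proof}

We also record a standard consequence of Lewis's theorem \cite{lewis}, which
states that every cubic form over $\QQ_p$ in at least $10$ variables has a
non-trivial zero.

\begin{lemma}\label{lem:local}
Suppose that $m\geq 10$ and that $\det M$ is not identically zero. Then $F$ has
a non-singular zero in $\QQ_p^m$ for every prime $p$.
\end{lemma}

\begin{proof}
Let $\y\in\QQ_p^m$ be a non-trivial zero. We may assume that
$\nabla F(\y)=\mathbf{0}$. Since $M(\y)\x=M(\x)\y\neq\mathbf{0}$ whenever
$\det M(\x)\neq0$, the symmetric matrix $M(\y)$ is non-zero. Choose
$\x\in\QQ_p^m$ with $\x\cdot M(\y)\x\neq0$. By \eqref{eq:taylor}, the
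polynomial $F(\x+s\y)=F(\x)+\frac{s}{2}\,\x\cdot M(\y)\x$ in $s$ has a simple
root, which gives a non-singular zero of $F$.
\end{proof}

\section{Quadratic and cubic exponential sums}\label{s:sums}

By a ``standard weight'' we mean a smooth function $W$, possibly depending on
parameters, which is supported in $|\bu|\ll1$ and whose derivatives of each
order $j\geq0$ are $O_j(1)$. Our estimates depend on $W$ only through these
bounds. We will use the usual integration by parts estimate
\cite[Theorem~7.7.1]{hormander} in the following form. Let $\lambda\geq0$ and
let $f$ be a real polynomial of degree at most $3$ whose non-constant terms
have coefficients $O(\lambda)$. If $|\nabla f|\gg\lambda$ on the support of the
standard weight $W$, then
\begin{equation}\label{eq:parts}
\int W(\bu)e(f(\bu))\dd\bu\ll_N(1+\lambda)^{-N}
\end{equation}
for every $N\geq 1$.

We begin with quadratic sums. The next lemma takes the place of Davenport's
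shrinking lemma \cite[Lemma~12.6]{davbook}. The observation that the short
lattice vectors span a space of at most half the dimension is taken from
Bernert's proof \cite{bernert} of that result.

\begin{lemma}\label{lem:quad}
Let $W$ be a standard weight on $\RR^r$. Let $Q$ be a real polynomial of degree
at most $2$ with quadratic part $\frac12\,\x\cdot L\x$, where $L$ is symmetric.
Suppose that $0<K\leq P$, and that $\|L\bk\|\geq KP^{-2}$ for all
$\bk\in\ZZ^r$ with $0<|\bk|<K$. Then
$$
T:=\sum_{\x\in\ZZ^r}W(\x/P)e(Q(\x))\ll P^rK^{-r/2}.
$$
\end{lemma}

\begin{proof}
Consider the lattice
$$
\Lambda:=\big\{\big(\bk/P,\ P(L\bk-\bl)\big):\ \bk,\bl\in\ZZ^r\big\}
\subset\RR^{2r}.
$$
Expanding the square, and then applying Poisson summation and
\eqref{eq:parts}, we obtain
\begin{align*}
|T|^2
&\leq\sum_{|\bk|\ll P}\Big|\sum_{\x}W\Big(\frac{\x+\bk}{P}\Big)
\overline{W\Big(\frac{\x}{P}\Big)}e(\x\cdot L\bk)\Big|\\
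&\ll P^r\sum_{|\bk|\ll P}\sum_{\bl\in\ZZ^r}(1+P|L\bk-\bl|)^{-2r-1}
\ll P^r\sum_{\bv\in\Lambda}(1+|\bv|)^{-2r-1}.
\end{align*}
On tiling $\RR^{2r}$ by cubes of diameter $1/2$, we see that it suffices to
show that each cube contains $O((P/K)^r)$ points of $\Lambda$.

For $\bv=(\bv_1,\bv_2)$ and $\bv'=(\bv_1',\bv_2')$ in $\RR^r\times\RR^r$, put
$\omega(\bv,\bv'):=\bv_1\cdot\bv_2'-\bv_2\cdot\bv_1'$. This bilinear form is
non-degenerate and satisfies $|\omega(\bv,\bv')|\leq|\bv||\bv'|$. Since $L$ is
symmetric, its values on $\Lambda$ are the integers
$\bk'\cdot\bl-\bk\cdot\bl'$. Hence $\omega$ vanishes identically on the space
$U$ spanned by the vectors of $\Lambda$ of length less than $1$, and so
$\dim U\leq r$.

The points of $\Lambda$ in one cube lie in a translate of $U$. They are also at
distance at least $K/P$ from one another. Indeed, a non-zero vector of
$\Lambda$ has length at least $P$ if $\bk=\mathbf{0}$, at least $K/P$ if
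$|\bk|\geq K$, and at least $P\|L\bk\|\geq K/P$ otherwise. Comparing volumes in
the translate of $U$, we find that there are $O((P/K)^r)$ such points.
\end{proof}

Now let $F$ be a cubic form as in \S\ref{s:geom}. A smooth, compactly supported
function $w:\RR^m\to\RR_{\geq0}$ will be called ``admissible'' for $F$ if
neither $\partial_1F$ nor $\det M$ has a zero on the convex hull $B$ of its
support. By compactness we then have
\begin{equation}\label{eq:adm}
|\partial_1F(\bu)|\gg1,\qquad |M(\bu)\h|\gg|\h|
\qquad(\bu\in B,\ \h\in\RR^m).
\end{equation}
For the rest of this section we fix an admissible $w$ and set
\begin{equation}\label{eq:S}
S(\alpha):=\sum_{\x\in\ZZ^m}w(\x/P)e(\alpha F(\x)).
\end{equation}

Let $\m(H)$ be the complement in $\RR/\ZZ$ of the set $\M(H)$ in
\eqref{eq:arcs}. For any $\alpha$, Dirichlet's theorem provides
$1\leq q\leq H^3$ with $\|q\alpha\|\leq H^{-3}$. Thus
\begin{equation}\label{eq:dirichlet}
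\m(H)=\emptyset\qquad\text{if }H\geq P^{2/5}.
\end{equation}
We can now prove our main estimate, by the method of Heath-Brown
\cite{hb14}.

\begin{lemma}\label{lem:mean}
Suppose that $F$ is good. Let $\beta\in\m(H)$ and put $\delta:=H^{-1}P^{-2}$.
Then
$$
\int_{\beta-\delta}^{\beta+\delta}|S(\alpha)|^2\dd\alpha\ll P^{2m-3}H^{-m}.
$$
\end{lemma}

\begin{proof}
Note that $H^2\leq P$, by \eqref{eq:dirichlet}. Put
$f(\x):=w(\x/P)e(\alpha F(\x))$ and
$\mathcal{H}:=\{0\}\times\{1,\ldots,H\}^{m-1}$. Then
$$
H^{m-1}S(\alpha)=\sum_{x_2,\ldots,x_m}
\Big(\sum_{x_1}\sum_{\bj\in\mathcal{H}}f(\x+\bj)\Big),
$$
and only $O(P^{m-1})$ terms of the outer sum are non-zero. Applying Cauchy's
inequality to that sum and expanding the square gives
\begin{equation}\label{eq:vdc}
|S(\alpha)|^2\ll\Big(\frac{P}{H}\Big)^{m-1}
\sum_{\h\in\ZZ^m}\gamma(\h)\sum_{\x\in\ZZ^m}f(\x+\h)\overline{f(\x)},
\end{equation}
where $\gamma(\h):=\prod_{i=2}^m\max\{0,1-|h_i|/H\}$. The right hand side is
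real and non-negative. When $m=1$ it is simply equal to $|S(\alpha)|^2$.

Fix an even Schwartz function $\phi\geq0$, with $\phi\geq1$ on $[-1,1]$, whose
Fourier transform $\widehat\phi$ is supported in $[-1,1]$. For example, take
$\phi=\widehat\psi^{\,2}$, where $\psi\geq0$ is smooth, even, supported in
$[-\frac16,\frac16]$ and of integral $2$. Multiply \eqref{eq:vdc} by
$\phi((\alpha-\beta)/\delta)$ and integrate over $\alpha\in\RR$. This yields
\begin{equation}\label{eq:avg}
\int_{\beta-\delta}^{\beta+\delta}|S(\alpha)|^2\dd\alpha
\ll\delta\Big(\frac{P}{H}\Big)^{m-1}\sum_{\h\in\ZZ^m}\gamma(\h)|T_\h|,
\end{equation}
where
\begin{gather*}
T_\h:=\sum_{\x\in\ZZ^m}W_\h(\x/P)\,e\big(\beta(F(\x+\h)-F(\x))\big),\\
W_\h(\bu):=w(\bu+\h/P)\,w(\bu)\,\widehat\phi(G_\h(\bu)),\qquad
G_\h(\bu):=\frac{P}{H}\big(F(\bu+\h/P)-F(\bu)\big).
\end{gather*}

We claim that only vectors with $|\h|\ll H$ contribute to \eqref{eq:avg}.
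Suppose that $\gamma(\h)W_\h(\bu)\neq0$. Then $|h_i|<H$ for $i\geq2$, both
$\bu$ and $\bu+\h/P$ lie in $B$, and $|G_\h(\bu)|\leq1$. By the mean value
theorem, $G_\h(\bu)=H^{-1}\h\cdot\nabla F(\bu')$ for some $\bu'\in B$. Hence
$h_1\partial_1F(\bu')\ll H$, and \eqref{eq:adm} gives $h_1\ll H$, as claimed.

Now let $|\h|\ll H$ and put $r:=\rank M(\h)$. We will show that
\begin{equation}\label{eq:Th}
T_\h\ll P^mH^{-r}.
\end{equation}
By \eqref{eq:taylor} the polynomial $G_\h$ has coefficients $O(1)$, so that
$W_\h$ is a standard weight. In particular \eqref{eq:Th} is trivial for $r=0$.
If $r\geq1$, then the symmetric matrix $M(\h)$ has a non-singular principal
$r\times r$ submatrix $A$. Fix the $m-r$ coordinates of $\x$ that do not
correspond to $A$, for which there are $O(P^{m-r})$ relevant choices. By
\eqref{eq:taylor}, the sum over the other coordinates has the shape considered
in Lemma~\ref{lem:quad}, with $L=\beta A$.

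There is a constant $c\geq1$, depending only on $F$ and $w$, such that
$|A\bk|\leq cH|\bk|$ for all $\bk$. Take $K:=H^2/c\leq P$. If $\bk\in\ZZ^r$ and
$0<|\bk|<K$, then $A\bk$ is a non-zero integer vector of length less than
$H^3$. It therefore has an entry $\pm q$ with $1\leq q\leq H^3$. Since
$\beta\in\m(H)$, we obtain
$$
\|\beta A\bk\|\geq\|q\beta\|>H^2P^{-2}\geq KP^{-2}.
$$
Thus Lemma~\ref{lem:quad} gives $T_\h\ll P^{m-r}\cdot P^rK^{-r/2}$, which is
\eqref{eq:Th}.

Since $F$ is good, each rank $r$ occurs for $O(H^r)$ of the vectors with
$|\h|\ll H$. The sum over $\h$ in \eqref{eq:avg} is therefore $O(P^m)$, and the
lemma follows.
\end{proof}

Finally, we need to describe $S(\alpha)$ near a fixed rational number. This is
a routine application of Poisson summation. Put
$$
S_{a,q}:=\sum_{\y\bmod q}e(aF(\y)/q),\qquad
I(t):=\int_{\RR^m}w(\bu)e(tF(\bu))\dd\bu.
$$

\begin{lemma}\label{lem:major}
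Fix integers $a$ and $q\geq1$. For each $t\in\RR$ we have
$$
\lim_{P\to\infty}P^{-m}S(a/q+tP^{-3})=q^{-m}S_{a,q}I(t).
$$
Moreover, if $D\geq1$ and $|t|\leq DP$, then
$$
P^{-m}S(a/q+tP^{-3})\ll_{q,D}(1+|t|)^{-m/2}.
$$
\end{lemma}

\begin{proof}
Let $I(t,\bxi):=\int w(\bu)e(tF(\bu)-\bxi\cdot\bu)\dd\bu$. Poisson summation in
each residue class modulo $q$ gives
\begin{equation}\label{eq:poisson}
P^{-m}S(a/q+tP^{-3})=\sum_{\bv\in\ZZ^m}
\Big(q^{-m}\sum_{\y\bmod q}e\Big(\frac{aF(\y)+\bv\cdot\y}{q}\Big)\Big)
I(t,P\bv/q).
\end{equation}
The coefficients in brackets have modulus at most $1$.

We have two bounds for the integrals. First,
$F(\bu+\h/2)-F(\bu-\h/2)=\frac12\,\bu\cdot M(\h)\bu+\frac14F(\h)$, whence
$$
|I(t,\bxi)|^2\leq\int_{\RR^m}\Big|\int_{\RR^m}w(\bu+\h/2)\,w(\bu-\h/2)\,
e\big(\tfrac{t}{2}\,\bu\cdot M(\h)\bu\big)\dd\bu\Big|\dd\h.
$$
The inner integrand is supported in $B$. There the gradient of its phase is
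$tM(\bu)\h$, which has length $\gg|t||\h|$ by \eqref{eq:adm}. By
\eqref{eq:parts} the inner integral is $O((1+|t||\h|)^{-m-1})$. Integrating
over $\h$, and using the trivial bound when $|t|\leq1$, we get
\begin{equation}\label{eq:stat}
I(t,\bxi)\ll(1+|t|)^{-m/2}.
\end{equation}
Second, let $c:=2\max_B|\nabla F|$. If $|\bxi|>c|t|$, then
$|t\nabla F-\bxi|\geq|\bxi|/2$ on $B$, and \eqref{eq:parts} gives
$I(t,\bxi)\ll|\bxi|^{-m-1}$.

By the second bound, the terms with $|\bv|>cq|t|/P$ contribute $O_q(P^{-m-1})$
to \eqref{eq:poisson}. For fixed $t$ and large $P$ this accounts for every
$\bv\neq\mathbf{0}$, which proves the first assertion. For $|t|\leq DP$ it
accounts for all but $O_{q,D}(1)$ terms, and to these we apply
\eqref{eq:stat}. The second assertion follows, since
$P^{-m-1}\ll_D(1+|t|)^{-m/2}$ in this range.
\end{proof}

\section{Sums of two cubic forms}\label{s:proof}

We now prove Theorem~\ref{main}. Let $C=C_1+C_2$ be as in \eqref{eq:split},
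with $n\geq13$. A non-trivial rational zero of either summand gives a point of
$X(\QQ)$. By Lemma~\ref{lem:good} we may therefore assume that $C_1$ and $C_2$
are good. No other property of them will be used.

For $i=1,2$, choose $\z_i\in\RR^{n_i}$ at which none of the non-zero forms
$C_i$, $\partial_1C_i$ and $\det M_{C_i}$ vanishes. After multiplying each
$\z_i$ by a non-zero real number, we may assume that $C_1(\z_1)=1$ and
$C_2(\z_2)=-1$. Let $w_i\geq0$ be smooth, positive at $\z_i$, and supported in
a ball about $\z_i$ so small that $w_i$ is admissible for $C_i$. The matrix
$M_C$ is block diagonal, so $w(\bu_1,\bu_2):=w_1(\bu_1)w_2(\bu_2)$ is
admissible for $C$.

Let $S_1$, $S_2$ and $S=S_1S_2$ be the sums \eqref{eq:S} attached to
$(C_1,w_1)$, $(C_2,w_2)$ and $(C,w)$. From now on $S_{a,q}$ and $I(t)$ refer to
$(C,w)$. We will show that
\begin{equation}\label{eq:asymp}
N(P):=\sum_{\substack{\x\in\ZZ^n\\C(\x)=0}}w(\x/P)=\int_0^1S(\alpha)\dd\alpha
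=(\sS\sI+o(1))P^{n-3}
\end{equation}
as $P\to\infty$, for certain constants $\sS,\sI>0$. Since the zero vector
contributes $O(1)$ to $N(P)$, this will prove the theorem.

\subsection{The minor arcs}

Put $\delta=H^{-1}P^{-2}$. Each $q\leq8H^3$ contributes $q$ arcs of length
$8H^3\delta/q$ to $\M(2H)$, and each of these can be covered by at most
$16H^3/q$ arcs of length $\delta$. Hence $\M(2H)$ is covered by at most
$128H^6$ arcs $J$ of length $\delta$. If $J$ contains a point
$\beta\in\m(H)$, then $J\subset[\beta-\delta,\beta+\delta]$, and Cauchy's
inequality and Lemma~\ref{lem:mean} give
$$
\int_J|S_1(\alpha)S_2(\alpha)|\dd\alpha
\ll(P^{2n_1-3}H^{-n_1})^{1/2}(P^{2n_2-3}H^{-n_2})^{1/2}=P^{n-3}H^{-n/2}.
$$
Since $n\geq13$, it follows that
$$
\int_{\M(2H)\setminus\M(H)}|S(\alpha)|\dd\alpha
\ll P^{n-3}H^{6-n/2}\leq P^{n-3}H^{-1/2}.
$$
Apply this with $H,2H,4H,\ldots$ in place of $H$. By \eqref{eq:dirichlet} the
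resulting sets cover $\m(H)$, and so
\begin{equation}\label{eq:minor}
\int_{\m(H)}|S(\alpha)|\dd\alpha\ll P^{n-3}H^{-1/2},
\end{equation}
uniformly in $P$ and $H$.

\subsection{The major arcs}

Now fix $H$ and let $P\to\infty$. For large $P$ the set $\M(H)$ is the disjoint
union of the arcs
$$
\M_{a,q}:=\{a/q+tP^{-3}:\ |t|\leq H^2P/q\},
$$
where $1\leq a\leq q\leq H^3$ and $\gcd(a,q)=1$. By Lemma~\ref{lem:major}, with
$D=H^2$, and the dominated convergence theorem,
\begin{equation}\label{eq:limit}
\lim_{P\to\infty}P^{3-n}\int_{\M_{a,q}}S(\alpha)\dd\alpha=q^{-n}S_{a,q}\,\sI,
\qquad\text{where }\sI:=\int_{-\infty}^\infty I(t)\dd t.
\end{equation}

Let us check that $\sI>0$. Since $w$ is admissible, $\partial_1C$ has no zero
on some open convex set containing its support. The map
$\bu\mapsto(C(\bu),u_2,\ldots,u_n)$ is a diffeomorphism from this set onto its
image. Changing variables, we find that $I(t)=\int g(s)e(ts)\dd s$, where
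$$
g(s):=\int_{C(\bu)=s}\frac{w(\bu)}{|\partial_1C(\bu)|}\dd u_2\cdots\dd u_n
$$
is smooth and compactly supported. Fourier inversion gives $\sI=g(0)$. This is
positive because $w$ is positive at the zero $(\z_1,\z_2)$ of $C$.

For large $P$ the arcs $\M_{a,q}$ with $q\geq2$ all lie in $\m(1)$. Comparing
\eqref{eq:limit} with the case $H=1$ of \eqref{eq:minor}, we deduce that
$$
\sI\sum_{2\leq q\leq H^3}\ \sum_{\substack{a\bmod q\\\gcd(a,q)=1}}
q^{-n}|S_{a,q}|\ll1,
$$
with a constant independent of $H$. Hence the singular series
$$
\sS:=\sum_{q=1}^\infty A(q),\qquad
A(q):=\sum_{\substack{a\bmod q\\\gcd(a,q)=1}}q^{-n}S_{a,q},
$$
converges absolutely. Furthermore, \eqref{eq:minor} and \eqref{eq:limit} show
that
$$
\limsup_{P\to\infty}\Big|P^{3-n}N(P)-\sI\sum_{q\leq H^3}A(q)\Big|\ll H^{-1/2}.
$$
Letting $H\to\infty$, we arrive at \eqref{eq:asymp}.

It remains to see that $\sS>0$, for which the argument is the usual one (see
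\cite[Chapters~5 and~17]{davbook}). The function $A(q)$ is multiplicative, so
$\sS=\prod_p\sigma_p$ is an absolutely convergent product, with
$$
\sigma_p:=\sum_{k=0}^\infty A(p^k)
=\lim_{k\to\infty}p^{-k(n-1)}\#\{\x\bmod p^k:\ C(\x)\equiv0\bmod p^k\}.
$$
Since $\det M_C=\det M_{C_1}\det M_{C_2}$ is not identically zero,
Lemma~\ref{lem:local} provides a non-singular $p$-adic zero of $C$, and
Hensel's lemma then gives $\sigma_p>0$. An absolutely convergent product of
positive factors is positive. Thus $\sS>0$, and Theorem~\ref{main} is
proved.\qed

\end{document}
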